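\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\tX}{\widetilde X}
\newcommand{\degK}{\deg\mathcal K_{\overline X}(D)}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Lyapunov--Harder--Narasimhan equality and a converse to Filip's theorem}
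\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a finite-area hyperbolic surface, we express the gap in the inequality between Lyapunov exponents and parabolic degrees as an intersection number with explicit cusp terms. For strongly irreducible monodromy, equality holds if and only if some flat section is everywhere transverse to the subbundle. We then determine all real variations of Hodge structure of type $(1,1,1,1)$ with Zariski-dense monodromy that attain equality for the Hodge Lagrangian. Up to a finite cover, they are the pullbacks of variations satisfying Filip's Assumption~A. As an application, we find all equality cases in the two-parameter hypergeometric family of Eskin--Kontsevich--M\"oller--Zorich.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{From the Lyapunov--HN inequality to its equality case}

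Let $X=\overline X\setminus D$ be a hyperbolic Riemann surface of finite area and curvature $-4$. Let $\mathbb V$ be a local system on $X$ whose cusp monodromies have eigenvalues of modulus one. Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ} proved that a rank-$k$ filtered subbundle $\mathcal F_\bullet$ of its Deligne extension satisfies
\[
\lambda_1(\mathbb V)+\dots+\lambda_k(\mathbb V)\geqslant\frac{2\pardeg\mathcal F_\bullet}{\degK},
\]
and they conjectured that equality is tied to thin monodromy.

When $X$ is compact, Daniel--Deroin \cite{DD} and Costantini \cite{Cos} identified the gap with an average number of zeros. With punctures, Deroin--Dujardin \cite{DeDu} treated parabolic projective structures, which have rank two. In higher rank, Costantini bounded the gap from below by such a count, and the identity was left open in \cite[\S3.5]{DD}. Yu--Zhang \cite{YZ} recently wrote the gap as an analytic degree. They showed that equality implies a transversality property, and deduced in many cases that the monodromy is not a lattice.

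In the other direction, Filip \cite{Fil} proved equality for weight-three variations satisfying his Assumption~A. This sufficient condition is extended to higher rank in \cite{YZ}, and related Anosov properties are proved in \cite{BDL}.

We show that the transversality property is also sufficient, and that in Filip's setting Assumption~A is also necessary, up to pullback.

\subsection{A geometric interpretation of the gap}

Let $W$ be a semisimple complex local system as above, and let $\mathcal A_\bullet\subset\mathcal W_\bullet^\vee$ be a saturated line subbundle with the induced filtration. It corresponds to an equivariant holomorphic map $f=[a]\colon\tX\to\PP(W^\vee)$. We call $u\in W$ \emph{transverse to $f$} if the function $F_u(z)=a(z)(u)$ has no zero on $\tX$.

A harmonic probability measure $\nu$ on the flat bundle $\PP(W)$ has a Lyapunov exponent $\lambda(\nu)$. In Section~\ref{sec:setup} we define the $\nu$-average number $I_X(\nu)\geqslant0$ of zeros of $F_u$ over $X$, and the $\nu$-average order $I_p(\nu)\geqslant0$ of vanishing of $F_u$ at a cusp $p$.

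\begin{theorem}[Theorem~\ref{thm:formula} \& Theorem~\ref{thm:criterion}]\label{thm:A}
Suppose that $W$ is irreducible. Every harmonic probability measure $\nu$ satisfies
\begin{equation}\label{eq:formula}
\lambda(\nu)=\frac{2}{\degK}\Big(\pardeg\mathcal A_\bullet+I_X(\nu)+\sum_{p\in D}I_p(\nu)\Big).
\end{equation}
If $W$ is strongly irreducible, then all the $I_p(\nu)$ vanish, and
\begin{equation}\label{eq:equality}
\lambda_1(W)=\frac{2\pardeg\mathcal A_\bullet}{\degK}
\end{equation}
holds if and only if some $u\in W$ is transverse to $f$.
\end{theorem}

This computes the analytic degree in \cite[Theorem~1.1]{YZ}. That theorem gives the ``only if'' part. The ``if'' part fails for local systems that are merely irreducible (Remark~\ref{rem:sharp}).

\subsection{A converse to Filip's theorem}

Let $\mathbb V$ be a polarized real variation of Hodge structure of weight three with Hodge numbers $(1,1,1,1)$, and put $F^2=V^{3,0}\oplus V^{2,1}$. \emph{Assumption~A} requires the middle component
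\[
\sigma=\Phi_{2,1}\colon V^{2,1}_\bullet\longrightarrow V^{1,2}_\bullet\otimes\mathcal K_{\overline X}(D)
\]
of the Higgs field to be an isomorphism of filtered line bundles.

\begin{theorem}[Section~\ref{sec:rigidity}]\label{thm:B}
Suppose that the monodromy group $\Gamma$ of $\mathbb V$ is Zariski dense in $\mathrm{Sp}_4\R$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda_1(\mathbb V)+\lambda_2(\mathbb V)=2\pardeg F^2/\degK$.
\item There is a real Lagrangian $L$ with $L_\C\cap F^2(z)=0$ for all $z\in\tX$.
\item There are a finite unramified cover $X'\to X$, a nonconstant holomorphic map $X'\to Y$ to a finite-area hyperbolic surface, and a variation $\mathbb V_Y$ on $Y$ satisfying Assumption~A, such that $\mathbb V$ and $\mathbb V_Y$ have isomorphic pullbacks to $X'$.
\end{enumerate}
\end{theorem}

The main implication is (i)$\Rightarrow$(iii). To our knowledge it is new even for compact $X$. From (i), \cite[Theorem~5.3]{YZ} concludes that $\Gamma$ is not a lattice. Theorem~\ref{thm:B}, combined with \cite[Theorem~2]{Fil}, shows that a finite-index subgroup of $\Gamma$ is the image of a log-Anosov representation of $\pi_1(Y)$. In particular, $\Gamma$ is discrete and is virtually a free group or a closed surface group.

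Zariski density cannot be dropped. The third symmetric power of a real weight-one variation of rank two satisfies (i), and its monodromy need not be discrete. We do not treat the higher-rank variations of \cite{YZ}, or Assumption~B.

The proof has two steps. First we enlarge one transverse Lagrangian to a projective line of them. This line gives a lower bound for a function of pairs of points of $\tX$. A maximum principle then improves the bound to the sharp one, which forces the period map to factor near each zero of $\sigma$. The second step is modelled on the two-point uniqueness arguments for maximal surfaces in pseudo-hyperbolic space \cite{CTT,LTW}, with the penalization of Omori \cite{Omo}.

\subsection{Hypergeometric variations}

For real numbers $0<\mu_1\leqslant\mu_2\leqslant\frac12$, let $\mathbb V_\mu$ be the hypergeometric local system on $\PP^1\setminus\{0,1,\infty\}$ with exponents $(0,0,0,0)$ at $0$ and $(\mu_1,\mu_2,1-\mu_2,1-\mu_1)$ at $\infty$. It is a real variation of type $(1,1,1,1)$ with $\pardeg V^{3,0}=\mu_1$ and $\pardeg V^{2,1}=\mu_2$ \cite[\S6]{EKMZ}. Its Lyapunov exponents were studied numerically in \cite{EKMZ,Fou}.

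\begin{corollary}[Section~\ref{sec:hyp}]\label{cor:C}
One has $\lambda_1(\mathbb V_\mu)+\lambda_2(\mathbb V_\mu)=2(\mu_1+\mu_2)$ if and only if
\[
\mu_2=\frac12\qquad\text{or}\qquad(\mu_1,\mu_2)=\Big(\frac{r-2j-1}{2r},\frac{r-1}{2r}\Big)\quad\text{for integers }j\geqslant1,\ r>2j+1.
\]
\end{corollary}

Equality at these parameters is due to Filip. Strict inequality was proved in \cite{YZ} for the seven arithmetic Calabi--Yau cases. The corollary gives it at every parameter off Filip's list.

\paragraph{Organization}
Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:gap} proves Theorem~\ref{thm:A}. Section~\ref{sec:lag} constructs the line of transverse Lagrangians. Section~\ref{sec:max} contains the maximum principle. Theorem~\ref{thm:B} and Corollary~\ref{cor:C} are proved in Section~\ref{sec:end}.

\section{Harmonic measures and cusp expansions}\label{sec:setup}

In this section and the next we assume that $f(\tX)$ spans $W^\vee$, so that $F_u\not\equiv0$ for $u\neq0$. This is automatic when $W$ is irreducible. We write $\|\cdot\|_z$ for the adapted tame harmonic metric at $z\in\tX$, and we fix a base point $o$. We normalize $dd^c$ by $dd^c\log|z|^2=\delta_0$. Constants $C$ may change from line to line.

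\subsection{Harmonic measures}

Put
\[
\phi(z,u)=\log\frac{|F_u(z)|^2}{\|a(z)\|_z^2\,\|u\|_z^2}.
\]
For fixed $u$ we have $dd^c\phi=\operatorname{div}F_u-\eta$, where $\eta$ is the leafwise Chern form of $\mathcal O_{\PP(W)}(1)\otimes\mathcal A^\vee$. We use four known facts.
\begin{enumerate}[label=(F\arabic*)]
\item For nonzero flat sections of $W$ or $W^\vee$, the function $z\mapsto\log\|u\|_z$ is Lipschitz, uniformly in $u$ \cite[Proposition~2.1]{YZ}.
\item A harmonic probability measure disintegrates over the normalized area into an equivariant family $(\nu_z)_{z\in\tX}$ of probability measures on $\PP(W)$. Moreover $d\nu_z=\kappa(z,u)\,d\nu_o(u)$, with $\kappa(\cdot,u)$ positive and harmonic \cite{Gar}, \cite[\S2.2]{DD}. By Harnack's inequality, $|\nabla\log\kappa|\leqslant C$.
\item The form $\eta$ is absolutely integrable, and \cite[\S3.1 and Theorem~3.4]{YZ} give
\[
\tfrac12\degK\,\lambda(\nu)-\pardeg\mathcal A_\bullet=\int_X\int\eta\,d\nu_z .
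\]
\item Let $W$ be strongly irreducible. Then $\lambda(\nu)=\lambda_1(W)$ for every $\nu$, the measures $\nu_z$ give no mass to proper projective subspaces, and every nonempty closed invariant subset of $\PP(W)$ carries a harmonic measure \cite[\S2]{DD}, \cite[Proposition~2.3]{YZ}.
\end{enumerate}
The formula
\[
\mathfrak n(B)=\int\sum_{z\in B}\ord_z(F_u)\,\kappa(z,u)\,d\nu_o(u)
\]
defines a $\pi_1(X)$-invariant measure on $\tX$, hence a measure on $X$. We set $I_X(\nu)=\mathfrak n(X)$. Thus $I_X(\nu)=0$ if and only if $\nu_o$-almost every $u$ is transverse to $f$.

\subsection{Order of vanishing at a cusp}

Fix $p\in D$. Identify $\tX$ with $\HH=\{z=x+iy:y>0\}$ so that the loop around $p$ acts by $z\mapsto z+1$, and put $q=e^{2\pi iz}$. Write $T=T_se^N$ for the Jordan decomposition of its monodromy, so that $f(z+1)=Tf(z)$. Let $d$ be the largest integer with $N^d\neq0$ on $W^\vee$.

Expand a local generator of $\mathcal A$ in a frame of the Deligne extension, and divide by the leading exponential. On a horoball $\{y\geqslant y_0\}$ with $y_0\geqslant2$, this gives a nowhere vanishing lift
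\begin{equation}\label{eq:expansion}
a(z)=e^{zN}\sum_{\alpha\geqslant0}e^{2\pi i\alpha z}a_\alpha,\qquad a_0\neq0.
\end{equation}
Here $\alpha$ runs through finitely many translates of $\mathbb N$, and the series converges absolutely. The vectors $a_\alpha$ span $W^\vee$, and $a(z+1)$ is a unimodular multiple of $Ta(z)$. Therefore
\[
F_u(z)=\sum_\alpha e^{2\pi i\alpha z}c_{\alpha,u}(z),\qquad c_{\alpha,u}(z)=(e^{zN}a_\alpha)(u),
\]
where the $c_{\alpha,u}$ are polynomials of degree at most $d$. Define
\[
\ord_p(u)=\min\{\alpha:c_{\alpha,u}\not\equiv0\}.
\]
This function is $T$-invariant. The conditions $\ord_p\geqslant\alpha$ define linear subspaces, which are proper for $\alpha>0$. In particular, $\ord_p$ takes finitely many values. The function
\[
\bar\alpha_p(z)=\int\ord_p\,d\nu_z
\]
is bounded, harmonic and periodic, so it extends harmonically to $q=0$. We define $I_p(\nu)$ to be its value there.

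\section{Finite-area intersection formula}\label{sec:gap}

\subsection{A cusp estimate}

\begin{lemma}\label{lem:cusp}
Put $\psi(z,u)=\phi(z,u)-\ord_p(u)\log|q|^2$. Then
\[
m(y):=\int_0^1\!\int|\psi(x+iy,u)|\,d\nu_{x+iy}(u)\,dx=o(y)\qquad\text{as }y\to\infty.
\]
\end{lemma}

\begin{proof}
Normalize $\|u\|_o=1$ and put $G_u(z)=e^{-2\pi i\ord_p(u)z}F_u(z)$. By \eqref{eq:expansion}, $|G_u(z)|\leqslant C_0|z|^d$ on the horoball, with $C_0$ independent of $u$. Hence
\[
v_u=\log\big(C_0|z|^d/|G_u|\big)
\]
is nonnegative and superharmonic there. By (F1), $\log\|u\|_z=O(\log|z|)$. The periodic function $\log\|a(z)\|_z$ is $O(\log y)$, by (F1) and \eqref{eq:expansion}. Thus $|\psi|\leqslant2v_u+C\log|z|$.

Let $\mathsf P_s(x)=s/\pi(x^2+s^2)$. For each Borel set $E$, the function $\nu_z(E)$ is bounded and harmonic, so $\nu_z=\int_\R\mathsf P_{y-y_0}(x-t)\,\nu_{t+iy_0}\,dt$. Using $\psi(z+1,Tu)=\psi(z,u)$, we unfold:
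\[
m(y)=\int_0^1\!\int\Big(\int_\R\mathsf P_{y-y_0}(x-t)\,|\psi(x+iy,u)|\,dx\Big)d\nu_{t+iy_0}(u)\,dt .
\]
Let $B_y=\{|\zeta-3iy|\leqslant y\}$. For $y\geqslant2y_0$, $t\in[0,1]$ and $\zeta\in B_y$, we have
\[
\mathsf P_{y-y_0}(x-t)\leqslant C\,\mathsf P_{\im\zeta-y}(x-\re\zeta).
\]
Above the line of height $y$, the function $v_u$ dominates the Poisson integral of its restriction to that line. Therefore
\[
m(y)\leqslant C\log y+C\int_0^1\!\int\inf_{B_y}v_u\;d\nu_{t+iy_0}(u)\,dt .
\]

For fixed $u$, the function $G_u(3iy)$ is a nonzero polynomial in $y$ up to an exponentially small error. So $\inf_{B_y}v_u=O(\log y)$. By dominated convergence, it remains to prove that $\inf_{B_y}v_u\leqslant Cy$ uniformly in $u$.

Choose finitely many points $\zeta_j$ in the open horoball such that the $a(\zeta_j)$ span $W^\vee$. Then $\min_jv_u(\zeta_j)\leqslant C$ for all $u$. The Green function $\mathsf G$ of the horoball with pole $3iy$ is at most $\log7$ on $\partial B_y$, and $\mathsf G(\zeta_j)\geqslant1/(Cy)$. The minimum principle gives $v_u\geqslant(\inf_{B_y}v_u)\,\mathsf G/\log7$ outside $B_y$. Evaluating at the $\zeta_j$ proves the bound.
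\end{proof}

\subsection{The gap as an intersection number}

\begin{theorem}\label{thm:formula}
Formula \eqref{eq:formula} holds for every harmonic probability measure $\nu$.
\end{theorem}

\begin{proof}
Let $\chi\in C_c^\infty(X)$. Using a partition of unity, pair $dd^c\phi=\operatorname{div}F_u-\eta$ with $\chi\kappa(\cdot,u)$ and integrate against $\nu_o$. Fubini's theorem applies because $[u]\mapsto\phi(\cdot,u)$ is continuous from the compact space $\PP(W)$ to $L^1_{\rm loc}(\tX)$. We get
\begin{equation}\label{eq:PL}
\int_X\chi\,d\mathfrak n-\int_X\chi\int\eta\,d\nu_z=\int_X\int\phi\,\frac{dd^c(\chi\kappa)}{\kappa}\,d\nu_z,
\end{equation}
where $4\pi\kappa^{-1}dd^c(\chi\kappa)=(\Delta\chi+2\langle\nabla\chi,\nabla\log\kappa\rangle)\,dA$.

Fix a smooth nonincreasing function $\chi_1$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Take $\chi=\chi_1(y/R)$ in each cusp and $\chi=1$ elsewhere. The hyperbolic gradient and Laplacian of $\chi$ are bounded independently of $R$. As $R\to\infty$, the left side of \eqref{eq:PL} tends to $I_X(\nu)-\int_X\int\eta\,d\nu_z$.

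On the right side, write $\phi=\psi+\ord_p(u)\log|q|^2$ in the cusp $p$. The contribution of $\psi$ is bounded by $C\int_R^{2R}m(y)y^{-2}dy$, which tends to zero by Lemma~\ref{lem:cusp}. The other contribution is
\[
\int\log|q|^2\,dd^c(\chi\bar\alpha_p)=-\int\log|q|^2\,dd^c\big((1-\chi)\bar\alpha_p\big)=-I_p(\nu),
\]
since $(1-\chi)\bar\alpha_p$ is a test function on the $q$-disc. Now apply (F3).
\end{proof}

\subsection{Criterion of equality}

In this subsection $W$ is strongly irreducible.

\begin{theorem}\label{thm:criterion}
All the $I_p(\nu)$ vanish, and the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equality \eqref{eq:equality} holds.
\item For every harmonic measure $\nu$, $\nu_o$-almost every $u$ is transverse to $f$.
\item Some $u$ is transverse to $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\ord_p$ vanishes off a proper subspace, so $I_p(\nu)=0$ by (F4). Also $\lambda(\nu)=\lambda_1(W)$. Hence, for each $\nu$, condition (i) is equivalent to $I_X(\nu)=0$. This gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

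The set of transverse $[u]$ is invariant, and it is closed by Hurwitz's theorem. If it is nonempty, it carries a harmonic measure $\nu$. Then $I_X(\nu)=0$, and (i) follows.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $f$ be the Schwarz map of the icosahedral triangle group on $\PP^1\setminus\{0,1,\infty\}$. The monodromy is finite and irreducible of rank two. The map $f$ omits the vertices of the tessellation, so transverse vectors exist. However, $\pardeg\mathcal A_\bullet<0=\lambda_1(W)$, because the metric is flat and $f$ is nonconstant. For a harmonic measure carried by the transverse vectors, the whole gap comes from the cusps.
\end{remark}

\begin{corollary}\label{cor:pullback}
Let $X'\to X$ be a nonconstant holomorphic map of finite-area hyperbolic surfaces. Then \eqref{eq:equality} holds on $X$ if and only if it holds for the pullback to $X'$.
\end{corollary}

\begin{proof}
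The map extends to a finite map of the compactifications. So the pullback is strongly irreducible, and the image of its projective map is $f(\tX)$ with at most countably many points removed. By (F4), the countably many corresponding hyperplanes are $\nu_o$-null. Apply Theorem~\ref{thm:criterion} on both surfaces.
\end{proof}

Equality also imposes a local condition. Its proof is the classical rescaling argument for zeros of exponential polynomials, which goes back to P\'olya.

\begin{proposition}\label{prop:local}
If \eqref{eq:equality} holds, then $N^da_0\neq0$ at every cusp.
\end{proposition}

\begin{proof}
Suppose that $N^da_0=0$. Some $a_\alpha$ has $N^da_\alpha\neq0$. By Theorem~\ref{thm:criterion} and (F4), there is a transverse $u$ such that $c_{0,u}\not\equiv0$ and some $c_{\alpha,u}$ has degree $d$. Put $d_\alpha=\deg c_{\alpha,u}$. Then $d_0<d$, so
\[
\beta=\max_{\alpha>0}\,(d_\alpha-d_0)/\alpha>0 .
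\]
Let $z_n=n+i\frac{\beta}{2\pi}\log n$. Along a subsequence, $n^{-d_0}F_u(z_n+\zeta)$ converges locally uniformly on $\C$ to a finite sum $\sum b_\alpha e^{2\pi i\alpha\zeta}$, in which $b_\alpha\neq0$ exactly when $d_\alpha-d_0=\alpha\beta$. There are at least two such terms, so the limit has a zero by Hadamard's factorization theorem. By Hurwitz's theorem $F_u$ has a zero, a contradiction.
\end{proof}

\section{Transverse Lagrangians of a weight-three variation}\label{sec:lag}

From now on $\mathbb V$ is as in Theorem~\ref{thm:B}. Write $(V,\omega)$ for its real symplectic fibre, $G=\mathrm{Sp}(V)$, $\rho$ for the monodromy, and $\mathcal P\colon\tX\to\mathcal D$ for the period map.

The real space $W=\bigwedge_0^2V$ has an invariant symmetric form $Q$ of signature $(3,2)$, which we use to identify $W$ with $W^\vee$. Null lines of $W$, or of $W_\C$, are Lagrangians. Two Lagrangians meet nontrivially exactly when they are $Q$-orthogonal. The isotropic planes of $W$ are the planes $\ell_v=v\wedge v^\perp$ for $[v]\in\PP(V)$, and $\PP(\ell_v)=\PP(v^\perp/v)$ is the set of Lagrangians containing $v$.

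Denote the Hodge lines of $W_\C$ by $W^4,\dots,W^0$, with $W^4=\det F^2$. The Hermitian form $Q(w,\bar w)$ is positive on $W^4,W^2,W^0$ and negative on $W^3,W^1$. We take $\mathcal A=W^4$. The differential of $f=[a]$ is the Higgs component $\mathrm{id}\otimes\sigma\colon W^4\to W^3\otimes\mathcal K_X$.

The local system $W_\C$ is strongly irreducible, and \eqref{eq:equality} is condition (i) of Theorem~\ref{thm:B}. Let $\Lambda\subset\PP(W)$ be the closed invariant set of real Lagrangians transverse to $f$.

\begin{lemma}\label{lem:discrete}
Equality holds if and only if $\Lambda\neq\varnothing$. In that case $\Lambda$ spans $W$ and $\Gamma$ is discrete.
\end{lemma}

\begin{proof}
For the equivalence, apply Theorem~\ref{thm:criterion} with a harmonic measure carried by the real Lagrangians. A nonempty $\Lambda$ spans $W$ by irreducibility. A Zariski-dense subgroup of $G$ is discrete or dense. If $\Gamma$ were dense, $\Lambda$ would contain every real Lagrangian. But the real vectors orthogonal to $a(z)$ form a space of signature $(1,2)$, which contains null vectors.
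\end{proof}

\subsection{Cusp models}

Consider a cusp with $N\neq0$. Complete $N$ to an $\mathfrak{sl}_2$-triple in the centralizer of $T_s$ in $\mathfrak{sp}(V)$, with $[H,N]=-2N$. Let $\iota\colon\mathrm{SL}_2\R\to G$ be the associated homomorphism, and put $g(z)=e^{xN}y^{-H/2}$.

We use the following form of the $\mathrm{SL}_2$-orbit theorem. As $y\to\infty$, the point $g(z)^{-1}\mathcal P(z)$ converges, uniformly in $x$, to a point $\mathcal P_0(i)\in\mathcal D$, and $\mathcal P_0(z)=g(z)\mathcal P_0(i)$ is an $\iota$-equivariant period map. This is due to Schmid \cite{Sch} for quasi-unipotent $T$. In general it is the convergence of the rescaled period mapping in \cite{SS}. The extra factor coming from $T_s$ there is bounded and fixes the limit, so it can be omitted. Since $g(x+y\zeta)=g(z)g(\zeta)$, we obtain
\begin{equation}\label{eq:model}
g(z)^{-1}\mathcal P(x+y\zeta)\longrightarrow\mathcal P_0(\zeta)\qquad(y\to\infty),
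\end{equation}
locally uniformly in $\zeta\in\HH$.

By \eqref{eq:expansion}, $y^{H/2}a(iy)$ equals $e^{iN}y^{H/2}a_0$ up to an exponentially small error. So the projective map of $\mathcal P_0$ is $f_0(z)=[e^{zN}\hat a]$, where $\hat a$ is the nonzero component of $a_0$ of highest $H$-weight.

The \emph{rank} of the cusp is the rank of $N$ on $V$. If it is $1$ or $3$, the last nonzero power of $N$ on $V$ has image a line $\R v_0$, and we put $\ell_0=\ell_{v_0}$.

\begin{lemma}\label{lem:types}
At a cusp of rank $1$ or $3$, the hyperbolic norm $|\sigma|$ has a positive limit, and every nonzero vector of $\ell_0$ is transverse to $f_0$. If equality holds, no cusp has rank $2$.
\end{lemma}

\begin{proof}
The Higgs field of $\mathcal P_0$ is conjugate to a multiple of $N$, and its two outer components are dual to each other. So its middle component is nonzero exactly when the rank is odd. With \eqref{eq:model}, this gives the positive limit. If equality holds, Proposition~\ref{prop:local} gives $N^d\hat a\neq0$. Then $f_0$ is nonconstant, and the rank is odd.

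In rank $1$, the model is the sum of the real variations $V^{2,1}\oplus V^{1,2}$ and $V^{3,0}\oplus V^{0,3}$, and $v_0$ lies in the first. A Lagrangian containing $v_0$ is a sum of real lines, one in each summand. It is therefore transverse to $F^2$.

In rank $3$, the map $w\mapsto Q(e^{zN}\hat a,w)$ identifies $W$ with the real polynomials of degree at most four. The plane $\ell_0$ consists of those of degree at most one, and the nonzero ones have no root in $\HH$.
\end{proof}

\begin{assumption}\label{ass}
For the rest of Section~\ref{sec:lag} and in Section~\ref{sec:max}, equality holds and $N\neq0$ at every cusp.
\end{assumption}

\subsection{Three lemmata}

For an isotropic plane $\ell$ and $w\notin\ell^\perp$, put $\pr_\ell[w]=w^\perp\cap\ell\in\PP(\ell)$. For a Lagrangian $L$ not containing $v$, this reads $\pr_{\ell_v}L=\R v+(L\cap v^\perp)$. For $\Lambda'\subset\PP(W)$, set
\[
K(\ell,\Lambda')=\overline{\pr_\ell\big(\Lambda'\setminus\PP(\ell^\perp)\big)},\qquad K(\ell)=K(\ell,\Lambda).
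\]
The set $K(\ell)$ is nonempty because $\Lambda$ spans $W$.

\begin{lemma}\label{lem:persp}
If $K(\ell)\subset\Lambda$, then $K(\ell)=\PP(\ell)$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_v$. The hypothesis holds for every $\Gamma$-translate of $\ell$. Let $[v'],[v'']\in\Gamma[v]$ satisfy $\omega(v',v'')\neq0$. The projections restrict to mutually inverse bijections between $\PP(\ell_{v'})$ and $\PP(\ell_{v''})$, namely $v'\wedge e\leftrightarrow v''\wedge e$ for $e\perp v',v''$. By hypothesis, they map each of $K(\ell_{v'})$ and $K(\ell_{v''})$ into the other, hence onto it.

Suppose also that $v',v''$ can be scaled so that $\omega(v,v')=\omega(v,v'')=1$. The composite $\ell_v\to\ell_{v'}\to\ell_{v''}\to\ell_v$ then preserves $K(\ell)$. Start with $e\perp v,v'$ and put $t=\omega(e,v'')/\omega(v',v'')$. The composite is
\[
v\wedge e\longmapsto v'\wedge e\longmapsto v''\wedge(e-tv')\longmapsto v\wedge(e-tv'+tv'').
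\]
It is thus induced by the following element of $\mathrm{SL}(v^\perp/v)$:
\[
M_{v'}(e)=e+\frac{\omega(e,v''-v')}{\omega(v',v'')}\,(v''-v').
\]

Fix $v''$. Then $[v']\mapsto M_{v'}$ is a regular map on a Zariski-open set $U\subset\PP(V)$. Its image consists of all unipotent elements, since adding multiples of $v$ to $v'$ changes the denominator arbitrarily. Let $\Pi\subset\mathrm{SL}(v^\perp/v)$ be the closed subgroup preserving $K(\ell)$. It contains $M_{v'}$ for every $[v']\in U\cap\overline{\Gamma[v]}$.

Choose a minimal closed invariant set $Z\subset\overline{\Gamma[v]}$. It is Zariski dense in $\PP(V)$. So is each nonempty open subset of $Z$, because finitely many of its translates cover $Z$. Hence $\Pi$ is Zariski dense. Moreover, $M_{v'}$ is not locally constant on $U\cap Z$, so $\Pi$ is not discrete. Therefore $\Pi=\mathrm{SL}(v^\perp/v)$, which is transitive on $\PP(\ell)$.
\end{proof}

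\begin{lemma}\label{lem:limits}
Suppose that all cusps, if any, have rank $3$. Let $(x_n)$ be a sequence in $\tX$. After passing to a subsequence, there are $g_n\in G$ and biholomorphisms $j_n\colon\HH\to\tX$ with $j_n(i)=x_n$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g_n^{-1}f\circ j_n\to f_\infty$ locally uniformly, and $g_n^{-1}\Lambda\to\Lambda_\infty$ in the Hausdorff topology. Both $f_\infty(\HH)$ and $\Lambda_\infty$ span $W_\C$, and every point of $\Lambda_\infty$ is transverse to $f_\infty$.
\item If $x_n$ leaves every compact subset of $\tX/\ker\rho$, then $g_n\to\infty$.
\item $\Lambda_\infty\cap\PP(\ell)\subset K(\ell,\Lambda_\infty)$ for every isotropic plane $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may write $x_n=\gamma_nz_n$ with $\gamma_n\in\pi_1(X)$, where either $z_n$ converges in $\tX$, or $z_n=t_n+iy_n$ lies in a fixed horoball with $t_n\in[0,1]$ and $y_n\to\infty$.

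In the first case take $g_n=\rho(\gamma_n)$. Then $\Lambda_\infty=\Lambda$, the map $f_\infty$ is a reparametrization of $f$, and (ii) follows from discreteness.

In the second case take $g_n=\rho(\gamma_n)g(z_n)$ and $j_n(\zeta)=\gamma_n(t_n+y_n\zeta)$. By \eqref{eq:model}, $f_\infty=f_0$, which is a real rational normal quartic. Here $T=\pm e^N$. Choose $[w]\in\Lambda$ with $N^4w\neq0$. For integers $m_n$ with $m_n/y_n\to t\in\R$,
\[
g(z_n)^{-1}T^{m_n}[w]=e^{(m_n-t_n)N/y_n}\,y_n^{H/2}[w]\longrightarrow f_0(t).
\]
So $\Lambda_\infty$ contains $f_0(\R)$ and spans. Transversality follows from Hurwitz's theorem. If $g_n$ had a bounded subsequence, the nontrivial elements $g_ne^{2N/y_n}g_n^{-1}=\rho(\gamma_n)T^2\rho(\gamma_n)^{-1}$ of $\Gamma$ would accumulate at the identity. This proves (i) and (ii).

For (iii), let $[u]\in\Lambda_\infty\cap\PP(\ell)$, and complete $u$ to a basis $u,u'$ of $\ell$. We have $\pr_\ell[w]=[Q(w,u')u-Q(w,u)u']$. If $[u]\notin K(\ell,\Lambda_\infty)$, it follows that
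\begin{equation}\label{eq:ratio}
|Q(w,u')|\leqslant C|Q(w,u)|\qquad\text{for all }[w]\in\Lambda_\infty .
\end{equation}

In the second case, regard $u$ and $u'$ as real polynomials. The roots of $u$ are real, and $u'/u$ is bounded on $\R$ by \eqref{eq:ratio}. So $u'/u$ has no pole on $\PP^1$ and is constant, a contradiction.

In the first case $\Lambda_\infty=\Lambda$, and $h=Q(a,u')/Q(a,u)$ is a nonconstant holomorphic function on $\tX$. Choose $x_n'$ with $|\im h(x_n')|\to\sup|\im h|\in(0,\infty]$. Apply (i) to this sequence, obtaining $g_n'$, $j_n'$, $f_\infty'$ and $\Lambda_\infty'$. After multiplication by common positive scalars, the pairs $(g_n'^{-1}u,g_n'^{-1}u')$ subconverge to a real pair $(u_\infty,u_\infty')\neq(0,0)$. This pair satisfies \eqref{eq:ratio} on $\Lambda_\infty'$. Since $\Lambda'_\infty$ spans, $u_\infty\neq0$, and so $[u_\infty]\in\Lambda_\infty'$.

Therefore $h\circ j_n'$ converges to the holomorphic function $h_\infty=Q(f_\infty',u_\infty')/Q(f_\infty',u_\infty)$, and $|\im h_\infty|$ attains a positive maximum at $i$. So $h_\infty$ is a nonreal constant, and $u_\infty'=h_\infty u_\infty$. This is impossible for real vectors.
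\end{proof}

The next lemma is a case of the reflection principle of Shiffman \cite{Shi} and Alexander \cite{Ale}. We include a short proof.

\begin{lemma}\label{lem:reflect}
Let $\Sigma$ be a connected Riemann surface and let $F\colon\Sigma\to\C\PP^n\setminus\R\PP^n$ be a nonconstant proper holomorphic map. Then $F(\Sigma)$ lies in an algebraic curve.
\end{lemma}

\begin{proof}
The function $r=\log\big(\sum|z_j|^2/|\sum z_j^2|\big)\geqslant0$ vanishes exactly on $\R\PP^n$. Where it is finite, it is a potential for the Fubini--Study form. For regular values $0<s<t$ of $r\circ F$, the area of the compact set $\{s\leqslant r\circ F\leqslant t\}$ is the flux of $r\circ F$ through level $t$ minus its flux through level $s$. The second flux is nonnegative. Letting $s\to0$ shows that $F$ has finite area.

Let $\mathsf c$ be complex conjugation, and consider the positive current $\Theta=F_*[\Sigma]-\mathsf c_*F_*[\Sigma]$. For a smooth $1$-form $\alpha$, the form $\alpha-\mathsf c^*\alpha$ pulls back to zero on $\R\PP^n$. So it is the sum of an exact form and a form $\beta$ that vanishes at every point of $\R\PP^n$. Let $\chi_\varepsilon$ vanish near $\R\PP^n$, equal $1$ outside its $\varepsilon$-neighbourhood, and satisfy $|d\chi_\varepsilon|\leqslant C/\varepsilon$. Then
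\[
\Theta(d\alpha)=\int F^*d\beta=-\lim_{\varepsilon\to0}\int F^*(d\chi_\varepsilon\wedge\beta)=0,
\]
since $d\chi_\varepsilon\wedge\beta$ is uniformly bounded and the area is finite. Thus $\Theta$ is closed. By Siu's theorem \cite{Siu}, the points where its Lelong number is at least one form an analytic set of dimension at most one. This set contains $F(\Sigma)$, and it is algebraic by Chow's theorem.
\end{proof}

\subsection{A projective line of transverse Lagrangians}

\begin{proposition}\label{prop:photon}
There is an isotropic plane $\ell$ with $\PP(\ell)\subset\Lambda$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:persp}, it suffices to find $\ell$ with $K(\ell)\subset\Lambda$.

Suppose that some cusp has rank $1$. Choose $n_j\to\infty$ with $T_s^{n_j}\to1$. For a Lagrangian $L$ not containing $v_0$, we have $T^{n_j}L\to\R v_0+(L\cap v_0^\perp)$. Hence $K(\ell_0)\subset\Lambda$. (Rank-one unipotents play a similar role in the minimality theorem of \cite{Fil}.)

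Otherwise Lemma~\ref{lem:limits} applies. Let $x_n$ leave every compact subset of $\tX/\ker\rho$. Along a subsequence, $g_n/\|g_n\|$ converges to a nonzero endomorphism $\pi$ of $W$, and $g_n^{-1}/\|g_n\|$ converges to its $Q$-adjoint $\pi^*$. Since $\|g_n\|\to\infty$, both have isotropic image, so their rank is $1$ or $2$. By Hausdorff convergence,
\begin{equation}\label{eq:pi}
\pi\big(\Lambda_\infty\setminus\PP(\ker\pi)\big)\subset\Lambda,\qquad\pi^*\big(\Lambda\setminus\PP(\ker\pi^*)\big)\subset\Lambda_\infty .
\end{equation}

Suppose that rank $2$ occurs for some sequence. Let $\ell^+$ and $\ell^-$ be the images of $\pi$ and $\pi^*$. There is a projective isomorphism $m\colon\PP(\ell^-)\to\PP(\ell^+)$ with $\pi=m\circ\pr_{\ell^-}$. The identity $Q(\pi w,w')=Q(w,\pi^*w')$ gives $\pi^*=m^{-1}\circ\pr_{\ell^+}$. By \eqref{eq:pi} and Lemma~\ref{lem:limits}(iii),
\[
K(\ell^+)\subset m\big(\Lambda_\infty\cap\PP(\ell^-)\big)\subset m\,K(\ell^-,\Lambda_\infty)\subset\Lambda,
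\]
as required.

Suppose finally that the rank is always $1$, and write $\pi=Q(\cdot,w^-)w^+$. Since $\Lambda$ spans, \eqref{eq:pi} gives $[w^-]\in\Lambda_\infty$. So $Q(f_\infty(i),w^-)\neq0$, and $f(x_n)$ converges to the real point $[w^+]$. It follows that $f\colon\tX/\ker\rho\to\PP(W_\C)\setminus\PP(W)$ is proper. By Lemma~\ref{lem:reflect}, the Zariski closure of its image is a curve. This curve is $\Gamma$-invariant, hence $G_\C$-invariant. But $G_\C$ is transitive on the three-dimensional quadric, a contradiction.
\end{proof}

\section{A two-point maximum principle}\label{sec:max}

\subsection{Relative position of positive planes}

An oriented positive plane $P\subset W$ with oriented orthonormal basis $E_1,E_2$ corresponds to the null line spanned by $b=(E_1+iE_2)/\sqrt2$. We call $b$ a \emph{unit generator}. Write $P_x$ for the plane corresponding to $f(x)$. For two such planes $P$ and $P'$, put
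\[
p=|Q(b,\bar b')|,\qquad q=|Q(b,b')|,\qquad c=p+q,\qquad k=k(P,P')=p-q .
\]
The function $k$ is continuous, symmetric and $G$-invariant. Our aim is to prove that $k(P_x,P_{x'})\geqslant1$.

Choose the phases of $b$ and $b'$ so that $Q(b,\bar b')=p$ and $Q(b,b')=q$. Then $(Q(E_i,E_j'))=\operatorname{diag}(c,k)$. Thus $k$ is the smaller singular value of this matrix, taken with the sign of the determinant, and
\begin{equation}\label{eq:normal}
E_1'=cE_1+A,\quad E_2'=kE_2+B,\qquad Q(A,A)=1-c^2,\quad Q(B,B)=1-k^2,\quad Q(A,B)=0,
\end{equation}
with $A,B\in P^\perp$. Since $P^\perp$ has signature $(1,2)$, we have $c\geqslant1$.

Let $\langle\cdot,\cdot\rangle$ be the form induced by $Q$ on $\bigwedge^2W$. We identify an oriented plane with its bivector, up to a positive scalar. For instance, $\langle P,P'\rangle$ has the sign of $k$. The oriented negative planes form two components, and two of them lie in the same component exactly when they pair positively. Let $R_x$ be the negative plane with oriented basis $\re\xi,\im\xi$, where $0\neq\xi\in W^3_x$. All the $R_x$ lie in one component, whose members we call \emph{direct}.

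If $|k|>1$, then $A\wedge B$ is an oriented negative plane. We call the ordered pair $(P,P')$ \emph{direct} if this plane is direct. This property is $G$-invariant and locally constant. The reversed pair has $A'=E_1-cE_1'$ and $B'=E_2-kE_2'$, and
\[
\langle A\wedge B,A'\wedge B'\rangle=ck(c^2-1)(k^2-1).
\]
Therefore
\begin{equation}\label{eq:direct}
\text{if }k(P,P')<-1,\text{ then }(P,P')\text{ and }(P',P)\text{ are not both direct.}
\end{equation}

Orient each isotropic plane by orthogonal projection onto a direct plane $R$. This orientation is independent of $R$ and is $G$-invariant. Isotropic planes $\ell,\ell'$ are graphs of isometric embeddings $J,J'\colon(R,-Q)\to R^\perp$. Since $\|J^*J'\|\leqslant1$,
\begin{equation}\label{eq:isotropic}
\langle\ell,\ell'\rangle=\det(J^*J'-1)\geqslant0 .
\end{equation}

\subsection{Test curves}

Fix $x_0\in\tX$ and unit vectors $e_i\in W^i_{x_0}$ with $\bar e_i=e_{4-i}$. Near $x_0$ write
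\[
a=e_4+z_1e_3+z_2e_2+z_3e_1+z_4e_0 .
\]
The holomorphic isotropic plane $W^4\oplus W^3$ contains the derivative of $a$. It meets $e_0^\perp$ in a line spanned by a vector $e_3+\theta e_2+\frac12\theta^2e_1+(\ast)\,e_0$, where $\theta$ is holomorphic and $\theta(x_0)=0$. Hence
\begin{equation}\label{eq:chart}
dz_2=\theta\,dz_1,\qquad dz_3=\tfrac12\theta^2dz_1,\qquad z_4=z_1z_3-\tfrac12z_2^2 .
\end{equation}
If $\sigma$ vanishes to order $j-1\geqslant0$ at $x_0$, then $z_1$ vanishes to order $j$, and $z_2,z_3,z_4$ vanish to higher order.

The section $\sigma$ is not identically zero, by irreducibility. By Lemma~\ref{lem:types}, it has finitely many zeros on $X$, and $|\sigma|$ is bounded below away from them. Let $M$ be a common multiple of all the integers $j$. For a complex parameter $t$, put $\tau=t^M$, and write $\av$ for the average over a circle $|t|=\mathrm{const}$. For $\xi\in W^3_x$ put $|\xi|^2=-Q(\xi,\bar\xi)$.

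\begin{lemma}\label{lem:test}
There are a smooth proper function $\chi\colon\tX\to[0,\infty)$ and a constant $C$ with the following property. Given $x\in\tX$, a unit generator $b$ of $P_x$, and $\xi\in W_x^3$, there is a holomorphic germ $x(t)$ with $x(0)=x$ such that
\[
f(x(t))=[b+\alpha(t)],\qquad Q(\alpha,\bar b)=0,\qquad\alpha(t)=\tau\xi+o(\tau),
\]
and, for all sufficiently small $t$,
\[
|\chi(x(t))-\chi(x)|\leqslant C|\xi||\tau|,\qquad|\av\chi(x(t))-\chi(x)|\leqslant C|\xi|^2|\tau|^2 .
\]
\end{lemma}

\begin{proof}
The function $\chi_0=\log\cosh d(o,\cdot)$ has bounded gradient and Hessian. Let $\beta$ be the lift of a cutoff function on $X$ that equals $1$ near the zeros of $\sigma$ and is supported in small disjoint discs around them. On the disc around each zero $x_0\in\tX$, replace $\chi_0$ by $(1-\beta)\chi_0+\beta\chi_0(x_0)$. The resulting function $\chi$ is constant near each zero, and it satisfies $|\nabla\chi|\leqslant C|\sigma|$ and $|\Delta\chi|\leqslant C|\sigma|^2$.

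In a coordinate centred at $x$, take $x(t)$ to be a suitable multiple of $t^{M/j}$. The expansion of $\alpha$ follows from \eqref{eq:chart}. If $\sigma(x)=0$, the bounds on $\chi$ are trivial. Otherwise $x(t)$ is a holomorphic function of $\tau$ with speed comparable to $|\xi|/|\sigma(x)|$, and the bounds follow from Taylor's formula.
\end{proof}

Along such a curve, $Q(b+\alpha,\overline{b+\alpha})=1-|\tau|^2|\xi|^2+o(|\tau|^2)$.

\subsection{A first lower bound}

By Proposition~\ref{prop:photon}, there is a minimal nonempty closed $\Gamma$-invariant set $\Xi$ of isotropic planes $\ell$ with $\PP(\ell)\subset\Lambda$. It spans the irreducible representation $\bigwedge^2W$. For $\ell\in\Xi$ we have $\ell\cap P_x^\perp=0$, that is, $\langle P_x,\ell\rangle\neq0$. The sign $\mathsf s$ of this pairing is constant, because $\tX$ is connected and $\Xi$ is minimal. Thus the open set of oriented positive planes
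\[
\mathcal U=\{P:\mathsf s\langle P,\ell\rangle>0\text{ for all }\ell\in\Xi\}
\]
contains every $P_x$.

\begin{lemma}\label{lem:direct}
If $P\in\mathcal U$ and $k(P_x,P)<-1$, then $(P_x,P)$ is direct.
\end{lemma}

\begin{proof}
Write $k(x)=k(P_x,P)$. Suppose that the pair is not direct on some component $O$ of $\{k<-1\}$.

\emph{Step 1. For $m\geqslant1$, the function $k$ is unbounded on every component $O'\subset O$ of $\{k<-m\}$.}
Let $x\in O$, let $b'$ be a unit generator of $P$, and let $\xi\in W_x^3$ be a unit vector. The $P_x$-component of a unit vector of $P$ has length at least $|k|$. Hence its $R_x$-component has length at least $\sqrt{k^2-1}$. The projection $P\to R_x$ reverses orientation. The singular value computation before \eqref{eq:normal}, applied to this projection, gives
\[
|Q(\xi,\bar b')|-|Q(\xi,b')|\leqslant-\sqrt{k^2-1}.
\]
Follow the test curve for $\xi$, choosing the phase of $\tau$ so that $\tau Q(\xi,b')/Q(b,b')>0$. Then
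\[
k(x(t))\leqslant k(x)-|\tau|\sqrt{k(x)^2-1}+o(\tau).
\]
If $k$ were bounded on $O'$, the function $k+\varepsilon\chi$ would attain a minimum on $\overline{O'}$. As $\varepsilon\to0$, the value of $k$ at the minimum point tends to $\inf_{O'}k<-m$. So the point lies in $O'$ for small $\varepsilon$. Lemma~\ref{lem:test} gives $\sqrt{k^2-1}\leqslant C\varepsilon$ there, a contradiction.

\emph{Step 2. There is a sequence with $k(x_n)\to-\infty$ that either lies over a compact subset of $X$, or lies in one horoball with heights tending to infinity.}
Remove from $\tX$ an invariant family of disjoint horoballs at the cusps. If $k$ is unbounded on the remaining part of $O$, we are done. Otherwise $k\geqslant-m$ there for some $m\geqslant1$. By Step~1, $O$ contains a component of $\{k<-m\}$. This component lies in one horoball, and $k$ is unbounded on it. Pass to a subsequence whose heights are bounded or tend to infinity.

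\emph{Step 3. The limit of $P_{x_n}$.}
Along a subsequence, write $P_{x_n}=g_nP_n'$ with $P_n'\to P'$. In the first case $g_n\in\Gamma$ and $P'=P_{x'}$ for some $x'$. In the second case $g_n=g(x_n)$ and $P'$ corresponds to $f_0(i)$.

The singular values of $g_n$ on $W$ have the form $s_1\geqslant s_2\geqslant1\geqslant s_2^{-1}\geqslant s_1^{-1}$, and $|k(x_n)|\leqslant Cs_2$. Hence $s_2\to\infty$. By the Cartan decomposition, positive multiples of $\bigwedge^2g_n$ subconverge to a nonzero multiple of $\langle\cdot,\ell^-\rangle\ell^+$, where $\ell^\pm$ are the attracting isotropic planes of $g_n^{\pm1}$.

We claim that $\ell^+\in\Xi$ and $\langle P',\ell^-\rangle\neq0$. Since $\Xi$ is closed, invariant and spanning, it contains the attracting plane of every such sequence in $\Gamma$. This settles the first case. In the second case, $x_n$ tends to the parabolic fixed point of $\HH$. So $\ell^+=\ell_0$, which is also the attracting plane of $T^n$ and hence lies in $\Xi$. The plane $\ell^-$ lies in $\iota(\mathrm{SL}_2\R)\ell_0$, so its nonzero vectors are transverse to $f_0$ by Lemma~\ref{lem:types}. The claim follows.

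Thus positive multiples of $P_{x_n}$ converge to $r\ell^+$ for some $r\neq0$. By \eqref{eq:isotropic}, there is $\ell\in\Xi$ with $\langle\ell^+,\ell\rangle>0$. Pairing with $\ell$ shows that $r$ has sign $\mathsf s$. Since $P\in\mathcal U$, we get $\langle P_{x_n},P\rangle>0$ for large $n$. This contradicts $k(x_n)<0$.
\end{proof}

\begin{proposition}\label{prop:weak}
For all $x,x'\in\tX$, one has $k(P_x,P_{x'})>-1$.
\end{proposition}

\begin{proof}
For $g\in G$ near the identity, $gP_{x'}$ and $g^{-1}P_x$ lie in $\mathcal U$. If $k(P_x,gP_{x'})<-1$, then Lemma~\ref{lem:direct} makes both $(P_x,gP_{x'})$ and $(P_{x'},g^{-1}P_x)$ direct, contrary to \eqref{eq:direct}. So $k(P_x,P)\geqslant-1$ for all $P$ near $P_{x'}$.

Suppose that $k(P_x,P_{x'})=-1$. By \eqref{eq:normal}, $P_{x'}$ is the graph of a linear map $J\colon P_x\to P_x^\perp$ with $Q(Je,Je)\leqslant0$ for all $e$. In the splitting $P_x^\perp=\R\oplus R_x$, we can write $J=(l\circ J_-,J_-)$ with $\|l\|\leqslant1$. Perturb so that $J_-$ is invertible and $\|l\|<1$. This gives planes $P$ arbitrarily close to $P_{x'}$ with $|k(P_x,P)|>1$, and hence with $k(P_x,P)<-1$. This is a contradiction.
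\end{proof}

\subsection{The sharp lower bound}

\begin{theorem}\label{thm:sharp}
For all $x,x'\in\tX$, one has $k(P_x,P_{x'})\geqslant1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:weak}, the function $\vartheta=\arccos\min(k,1)$ on $\tX\times\tX$ takes values in $[0,\pi)$. Suppose that $\vartheta_*=\sup\vartheta>0$. Let $(x,x')$ maximize $\vartheta-\varepsilon\chi(x)-\varepsilon\chi(x')$. Then $\vartheta(x,x')\to\vartheta_*$ as $\varepsilon\to0$. For small $\varepsilon$ we therefore have $|k|<1$ at this point. In particular $p,q>0$, and $k$ is smooth nearby. All the $O(\varepsilon)$ terms below have constants independent of $(x,x')$.

\emph{Normal form.} Put $s=\sqrt{c^2-1}$. By \eqref{eq:normal}, $P_x^\perp$ has an orthonormal basis $E_3,U_1,U_2$, with $E_3$ positive and $U_1\wedge U_2$ direct, such that
\[
E_1'=cE_1+sU_1,\qquad E_2'=kE_2+\sin\vartheta\,E_3 .
\]
The vectors $E_3'=-\sin\vartheta\,E_2+kE_3$, $U_1'=sE_1+cU_1$ and $U_2$ form an orthonormal basis of $P_{x'}^\perp$. The plane $U_1'\wedge U_2$ is direct.

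\emph{First order.} Move $x$ along the test curve for $\xi\in W_x^3$. The change in $k$ is
\[
\re\big(\tau Q(\xi,\bar b'-b')\big)+o(\tau)=\sqrt2\sin\vartheta\,\im\big(\tau Q(\xi,E_3)\big)+o(\tau).
\]
So $\vartheta$ changes by $-\sqrt2\im(\tau Q(\xi,E_3))+o(\tau)$, and maximality gives $|Q(\xi,E_3)|\leqslant C\varepsilon|\xi|$. In the same way, $|Q(\xi',E_3')|\leqslant C\varepsilon|\xi'|$ for $\xi'\in W^3_{x'}$. The vectors $\xi,\xi'$ are null and the planes $R_x,R_{x'}$ are direct. Hence we can scale $\xi$ and $\xi'$ so that
\begin{equation}\label{eq:xi}
\sqrt2\,\xi=U_1+(i+O(\varepsilon))U_2+O(\varepsilon)E_3,\qquad\sqrt2\,\xi'=U_1'+(i+O(\varepsilon))U_2+O(\varepsilon)E_3' .
\end{equation}

\emph{Second order.} Move both points along the test curves for these vectors, with lifts $b+\alpha$ and $b'+\alpha'$. Write $k(t)$ for the resulting value of $k$. By subharmonicity, $\av|Q(b+\alpha,b'+\alpha')|\geqslant q$. Next,
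\[
Q(b+\alpha,\overline{b'+\alpha'})=p+\delta,\qquad\delta=Q(\alpha,\bar b')+\overline{Q(\bar b,\alpha')}+Q(\alpha,\bar\alpha'),
\]
and $|p+\delta|=p+\re\delta+(\im\delta)^2/(2p)+o(|\delta|^2)$. The first two terms of $\delta$ have average zero. Taking the normalization of the lifts into account, we obtain $\av k(t)\leqslant k+\mathcal L|\tau|^2+o(|\tau|^2)$, where
\[
\mathcal L=\frac k2\big(|\xi|^2+|\xi'|^2\big)+\re Q(\xi,\bar\xi')+\frac{|Q(\xi,\bar b')-Q(\bar b,\xi')|^2}{2(c+k)} .
\]
By \eqref{eq:xi}, both $|\xi|^2$ and $|\xi'|^2$ equal $1+O(\varepsilon)$, and
\[
Q(\xi,\bar\xi')=-\frac{c+1}2+O(\varepsilon),\qquad Q(\xi,\bar b')-Q(\bar b,\xi')=-s+O(\varepsilon)\sin\vartheta .
\]
We have $s\sin\vartheta\leqslant c+k$, since $(c+k)^2-(c^2-1)(1-k^2)=(1+ck)^2$. Also $\sin^2\vartheta\leqslant2(c+k)$. So the errors remain uniform when $c$ is large or $c+k$ is small, and
\[
\mathcal L=k-\frac{c+1}2+\frac{c^2-1}{2(c+k)}+O(\varepsilon)=-\frac{(1-k)(c+2k+1)}{2(c+k)}+O(\varepsilon)\leqslant-\frac{1-k}2+O(\varepsilon).
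\]

On the other hand, let $e(t)$ be the change in $\chi(x)+\chi(x')$ along the test curves. Maximality gives
\[
k(t)\geqslant\cos\big(\vartheta+\varepsilon e(t)\big)\geqslant k-\varepsilon e(t)\sin\vartheta-\tfrac12\varepsilon^2e(t)^2 .
\]
By Lemma~\ref{lem:test}, $\av k(t)\geqslant k-C\varepsilon|\tau|^2$. Hence $1-k\leqslant C\varepsilon$. Letting $\varepsilon\to0$ gives $\cos\vartheta_*=1$, a contradiction.
\end{proof}

\section{Rigidity and the hypergeometric application}\label{sec:end}

\subsection{Rigidity of the equality}\label{sec:rigidity}

\begin{proposition}\label{prop:factor}
Under Assumption~\ref{ass}, suppose that $\sigma$ vanishes to order $j-1$ at $x_0\in\tX$. In a suitable coordinate $z$ centred at $x_0$, one has $\mathcal P(z)=\mathcal P_1(z^j)$, where $\mathcal P_1$ is a period map whose middle Higgs component does not vanish.
\end{proposition}

\begin{proof}
Use \eqref{eq:chart}, and choose $z$ so that $z_1=z^j$. Put $z'=e^{2\pi i/j}z$ and $\delta F=F(z')-F(z)$. Then $\delta z_1=0$, and
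\[
d(\delta z_2)=\delta\theta\,dz_1,\qquad d(\delta z_3)=\tfrac12\big(\theta(z')+\theta(z)\big)\,\delta\theta\,dz_1,\qquad\delta z_4=z_1\,\delta z_3-\tfrac12\big(z_2(z')+z_2(z)\big)\,\delta z_2 .
\]
Suppose that $\delta\theta\not\equiv0$. Then $\delta z_2\not\equiv0$, while $\delta z_3$ and $\delta z_4$ are $o(\delta z_2)$ as $z\to0$. So $a(z')-a(z)=\delta z_2\,(e_2+o(1))$. The projection $w$ of $a(z')$ to $P_z^\perp\otimes\C$ has the same form, and hence $Q(w,\bar w)>0$ for small $z\neq0$. By \eqref{eq:normal}, this means $c^2+k^2<2$, contrary to Theorem~\ref{thm:sharp}.

Thus $\delta\theta\equiv0$, and $a$ is a holomorphic function of $z_1$ with nonzero derivative. The Hodge filtration is determined by the curve $f$ and its tangent lines. So it too is a function of $z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:discrete} gives (i)$\Leftrightarrow$(ii). If (iii) holds, then equality holds on $Y$ by \cite[Theorem~1]{Fil}. Corollary~\ref{cor:pullback} transfers it to $X'$ and then to $X$.

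Assume (i). Then $\Gamma$ is discrete. By Selberg's lemma it has a torsion-free normal subgroup $\Gamma'$ of finite index. Put $X'=\tX/\rho^{-1}(\Gamma')$. A cusp monodromy of $X'$ with $N=0$ generates a relatively compact subgroup of $\Gamma'$, so it is trivial. The variation extends across such cusps \cite[\S4]{Sch}. Filling them gives a surface $X''\supset X'$ of finite type, which is hyperbolic because its fundamental group is nonabelian. By Corollary~\ref{cor:pullback}, $X''$ satisfies Assumption~\ref{ass}.

By Proposition~\ref{prop:factor}, the period map sends the germ of $\widetilde{X''}$ at each point onto a germ of smooth curve in $\mathcal D$. Let $S$ be the set of these germs. With the curves themselves as charts, $S$ is a connected Riemann surface. It is Hausdorff by the identity theorem. The period map factors as
\[
\widetilde{X''}\longrightarrow S\longrightarrow\mathcal D .
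\]
The first map is holomorphic and surjective. The second is a period map whose middle Higgs component vanishes nowhere. The deck group of $X'\to X$ acts on $X''$, so all of $\Gamma$ acts on $S$. This action is properly discontinuous, because the action on $\mathcal D$ is.

Hence $Y=S/\Gamma'$ is a Riemann surface carrying a variation $\mathbb V_Y$, which pulls back to the given one under the surjection $X''\to Y$. The surface $Y$ is hyperbolic, and it has finite area by the Schwarz--Pick lemma. So $X''\to Y$ extends to a finite map of the compactifications. The cusps of $X''$ have monodromy of infinite order, so they map to cusps. Thus $X''\to Y$ is proper.

Every cusp of $Y$ lies under a cusp of $X''$, so it has rank $1$ or $3$. By Lemma~\ref{lem:types}, $|\sigma|$ is bounded above and below by positive constants on $Y$. The filtrations on the Hodge bundles are defined by the growth of Hodge norms, so $\sigma$ is an isomorphism of filtered line bundles. This is Assumption~A.
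\end{proof}

\subsection{The two-parameter hypergeometric family}\label{sec:hyp}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The local system $\mathbb V_\mu$ is irreducible, so the Zariski closure of $\Gamma$ is reductive. The monodromy $T_0$ is a regular unipotent element, and $T_1$ is a transvection. A proper connected reductive subgroup of $\mathrm{Sp}_4$ containing a regular unipotent element is a principal $\mathrm{SL}_2$, which contains no transvection. So $\Gamma$ is Zariski dense.

For the listed parameters, Assumption~A holds on an orbifold containing $X$ \cite[Theorem~6]{Fil}. Passing to a finite manifold cover gives condition (iii) of Theorem~\ref{thm:B}, and hence equality.

Conversely, suppose that equality holds and that $\mu_2<\frac12$. If $\mu_1=\mu_2$, then $T_\infty$ has two Jordan blocks of size two, which Lemma~\ref{lem:types} excludes. So $T_\infty$ has four distinct eigenvalues. It has finite order because $\Gamma$ is discrete.

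Keep the notation of the preceding proof and put $Z=S/\Gamma$. The proper map $X''\to Y$ descends to a proper map $\varphi\colon X\cup\{\infty\}\to Z$, which extends to $\PP^1\to\overline Z$. The cusps $0$ and $1$ have different ranks, so they map to different punctures of $Z$. Thus $\varphi$ is totally ramified at both. By the Riemann--Hurwitz formula, it is unramified elsewhere.

It follows that $S\to Z$ is unramified over $\varphi(X)$. Only $\pm1$ can act trivially on $S$, because $f(\tX)$ is connected and spans $W_\C$. The nonscalar element $T_\infty$ fixes a point over $\varphi(\infty)$, so $S\to Z$ has ramification index $r\geqslant2$ there. Hence $\infty$ is the only preimage of $\varphi(\infty)$, and $\deg\varphi=1$.

Let $e$ be the degree of $Y\to Z$. Then $\deg\mathcal K_{\overline Y}(\overline Y\setminus Y)=e(1-1/r)$ and $\pardeg V_Y^{2,1}=e\mu_2$. Assumption~A on $Y$ therefore gives $2\mu_2=1-1/r$. Finally $T_\infty^r=\pm1$, so $j=r(\mu_2-\mu_1)$ is a positive integer. Thus $\mu_1=(r-2j-1)/(2r)$, and $\mu_1>0$ gives $r>2j+1$.
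\end{proof}

\end{document}
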